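\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\title{Exact Identifiability and Efficient Estimation in\\
Discrete-Time Inverse Quadratic Optimal Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the terminal, state and input weights of a
finite-horizon discrete-time linear quadratic regulator. For an arbitrary
linear system of order $n$, we show that the last $n+1$ feedback gains determine
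all the others, and that this number is optimal. For every horizon, we give
necessary and sufficient conditions for the cost to be unique up to scaling and
a telescoping term. With $m$ inputs, zero terminal weight and a long enough
horizon, the number of noiseless trajectories needed to recover generic state
and input weights is exactly $\max\{1,n-m\}$. For noisy observations, a
closed-form estimator is consistent whenever the cost is identifiable, and one
Gauss--Newton step makes it asymptotically efficient under Gaussian noise.
\end{abstract}

\section{Introduction}

Inverse optimal control, which goes back to Kalman \cite{kalman}, asks which
objective explains an observed optimal behaviour. For the discrete-time linear
quadratic regulator (LQR) on a horizon $N$, the objective consists of a terminal
weight $S$, a state weight $Q$ and an input weight $R$.

Zhang, Umenberger and Hu \cite{zuh} posed the problem for the triple $(S,Q,R)$
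and treated the case $S=0$, $R=I$. They assume that $(A,B)$ is controllable, $A$
is invertible, $B$ has full column rank and $N\ge n+2$. They prove that the
closed loop then determines $Q$, and that $n$ trajectories with independent
states suffice to find it. They also prove that a nonconvex least-squares
estimator over a known compact set is consistent. Here we treat the full triple
and replace the sufficient conditions by exact ones.

There is one main result for each of the three questions in \cite{zuh}.
\begin{itemize}
\item \emph{Well-posedness} (Section~\ref{sec:well}). With no hypothesis on
$(A,B)$ and all weights unknown, a horizon longer than $n+2$ never adds
information to the gains, and $n+2$ is optimal. For every $N$ we decide exactly
when the cost is unique up to trivial changes. For invertible $A$, under rank
conditions that are necessary for uniqueness, we list all equivalent costs.
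\item \emph{Noiseless data} (Section~\ref{sec:noiseless}). For $S=0$, at least
$n-m$ trajectories are needed to recover a positive definite $Q$. Generically
$\max\{1,n-m\}$ are enough, even if $R$ is unknown.
\item \emph{Noisy data} (Section~\ref{sec:noisy}). Two linear least-squares
problems yield an estimator that is consistent whenever the cost is
identifiable, and that attains the local asymptotic minimax bound under Gaussian
noise. No compact parameter set and no noise covariance have to be known.
\end{itemize}
Section~\ref{sec:examples} contains examples, and Section~\ref{sec:conclusion}
states what remains open.

\subsection{Related work}

Zhang and Ringh \cite{zr} give a consistent convex estimator for indefinite
$Q=S$, with $R=I$ and known noise covariances. Their model also includes process
noise, affine terms and random horizons. Yu, Li, Fang and Chen \cite{ylfc} give
sufficient conditions for identifying the weights up to a scalar, together with
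a consistent algebraic method. For tracking problems, the rate $M^{-1/2}$ in the
number $M$ of trajectories appears in \cite{lyfc}, and consistency with unknown
dynamics and noise covariance appears in \cite{cyl}. Closed-form estimation at
this rate is therefore not new. What Section~\ref{sec:noisy} adds is the exact
range of consistency and the optimal asymptotic covariance. For the full triple,
Qu, He and Duan \cite{qhd} give a sufficient rank condition that needs a horizon
of order $m^2n^2$. Theorem~\ref{thm:horizon} shows that $n+2$ is always enough.

In continuous time, Cao, Li, Zou and Hu \cite{clzh} study the recovery of $R$
when other weights are known, and conversely. Yu, Ni and Jiang \cite{ynj} express
identifiability as injectivity of a residual operator. They also record the
telescoping ambiguity, which is a form of potential shaping \cite{nhr}. The idea
that a product structure obstructs uniqueness is due to Jean and Maslovskaya
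\cite{jm}, who consider continuous time with fixed endpoints. Condition (C3)
below is a finite-horizon counterpart, and it also detects splittings that hold
only for short horizons.

We use three classical devices: the shift of the Riccati equation that underlies
the Chandrasekhar recursions \cite{msk}, order reduction of that equation for
singular $A$ (cf.\ \cite{fn}), and Le Cam's one-step method
\cite[Section 5.7]{vdv}.

\subsection{Notation}

We write $\mathbb S^n$ for the real symmetric $n\times n$ matrices,
$\|\cdot\|$ for the Euclidean or Frobenius norm, $\otimes$ for the Kronecker
product and $\dagger$ for the pseudoinverse. Primed quantities belong to a second
cost $\theta'$. ``Almost every'' refers to Lebesgue measure. The controllability
index $\nu$ of a controllable pair is the least $j$ with
$\rank[B,AB,\dots,A^{j-1}B]=n$. It satisfies $\nu\le n-\rank B+1$.

\section{Problem Formulation and Well-Posedness}\label{sec:well}

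Let $A\in\R^{n\times n}$, $B\in\R^{n\times m}$, $N\ge3$ and
$\theta=(S,Q,R)\in\mathbb S^n\times\mathbb S^n\times\mathbb S^m$. The forward
problem is
\begin{equation}\label{eq:lqr}
\min\ J=x_N^TSx_N+\sum_{t=1}^{N-1}\bigl(x_t^TQx_t+u_t^TRu_t\bigr),
\qquad x_{t+1}=Ax_t+Bu_t,\quad x_1=\bar x .
\end{equation}
We index the Riccati recursion backwards, so that it does not depend on $N$:
\begin{equation}\label{eq:ric}
\begin{gathered}
P_0=S,\qquad R_k=R+B^TP_kB,\qquad K_k=-R_k^{-1}B^TP_kA,\\
F_k=A+BK_k,\qquad P_{k+1}=Q+A^TP_kF_k .
\end{gathered}
\end{equation}
Call $\theta$ \emph{admissible} if $R\succ0$ and $R_k\succ0$ for $0\le k\le N-2$.
Admissible costs form an open set, which contains all triples with
$S,Q\succeq0$ and $R\succ0$. For such a cost, $J$ is strictly convex in the
inputs and the optimal control is $u_t=K_{N-1-t}x_t$. From \eqref{eq:ric} and
Sylvester's determinant identity,
\begin{equation}\label{eq:basic}
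RK_k=-B^TP_kF_k,\qquad \det F_k=\det A\,\det R/\det R_k .
\end{equation}

Two admissible costs are \emph{equivalent} if they have the same gains
$K_0,\dots,K_{N-2}$. When $B$ has full column rank, this means that they have the
same closed-loop matrices, as in \cite{zuh}. The \emph{trivial transformations}
\begin{equation}\label{eq:gauge}
\theta\mapsto(cS+Y,\ cQ+Y-A^TYA,\ cR),\qquad c>0,\quad Y\in\mathbb S^n,\quad YB=0,
\end{equation}
replace $J$ by $cJ+x_1^TYx_1$, and so preserve the gains. We call $\theta$
\emph{rigid} if every equivalent cost has the form \eqref{eq:gauge}.

We first remove the terminal weight. Put
\[
F=F_0,\qquad H=R_0,\qquad D=P_1-S,\qquad C_j=H^{-1}B^T(F^T)^jD .
\]
With $v=u-K_0x$ we have $Ax+Bu=Fx+Bv$, and completing the square gives
\[
x^TQx+u^TRu+(Ax+Bu)^TS(Ax+Bu)-x^TSx=x^TDx+v^THv .
\]
By dynamic programming, the cost $(0,D,H)$ on the system $(F,B)$ therefore has
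Riccati iterates $P_k-S$, gains $K_k-K_0$, and the same $R_k$ and $F_k$. We call
this the \emph{normal form}. If $S=0$, then $(F,D,H)=(A,Q,R)$.

\begin{lemma}\label{lem:markov}
Let $\theta$ be admissible.
\begin{enumerate}
\item[(a)] If $R'\succ0$, $H'\succ0$, $K_0'=K_0$ and $C_j'=C_j$ for
$0\le j\le N-3$, then $\theta'$ is admissible and equivalent to $\theta$.
\item[(b)] If $A$ is invertible and $\theta'$ is equivalent to $\theta$, then
$C_j'=C_j$ for $0\le j\le N-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In normal form, \eqref{eq:ric} reads $P_{k+1}-S=D+F^T(P_k-S)F_k$. Iterating,
\[
L_k:=H^{-1}B^T(P_k-S)=\sum_{j=0}^{k-1}C_jF_{k-j}\cdots F_{k-1},
\]
where the product is empty for $j=0$. Moreover,
\begin{equation}\label{eq:Lk}
R_k=H(I+L_kB),\qquad K_k-K_0=-(I+L_kB)^{-1}L_kF=-L_kF_k .
\end{equation}

(a) Suppose that the gains with index below $k$ exist and agree. Then
$L_k'=L_k$, so $R_k'=H'H^{-1}R_k$. Transposing gives $R_k^{-1}R_k'=H^{-1}H'$,
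which has positive eigenvalues. Hence $R_k'\succ0$, and $K_k'=K_k$ by
\eqref{eq:Lk}.

(b) By \eqref{eq:Lk}, $K_0-K_k=\sum_{j<k}C_jF_{k-j}\cdots F_k$. The coefficient
of $C_{k-1}$ is $F_1\cdots F_k$, which is invertible by \eqref{eq:basic}. So the
gains determine $C_0,\dots,C_{N-3}$ one after another.
\end{proof}

\begin{theorem}\label{thm:horizon}
Let $(A,B)$ be arbitrary, let $N\ge n+2$, and let $\theta,\theta'$ be admissible.
If $K_k=K_k'$ for $0\le k\le n$, then $\theta$ and $\theta'$ are equivalent. For
no $n,m\ge1$ can $n$ be replaced by $n-1$, even if $S=S'=0$ and $Q=Q'\succeq0$.
\end{theorem}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Since $K_0=K_0'$, the two
normal forms have the same system. We may thus assume $S=S'=0$, and we again
write $A$ for the system matrix.

If $A$ is invertible, Lemma~\ref{lem:markov}(b) with horizon $n+2$ gives
$C_j=C_j'$ for $j<n$. The Cayley--Hamilton theorem extends this to all $j$, and
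Lemma~\ref{lem:markov}(a) applies.

Now let $r=\rank A<n$, and choose $T\in\R^{r\times n}$ with $\ker T=\ker A$. On
the horizon $N-1$, the cost $(P_1,Q,R)$ has gains $K_{k+1}$. Its normal form is
the cost $(0,P_2-P_1,R_1)$ on the system $(F_1,B)$. Both $F_1$ and the symmetric
matrix $P_2-P_1=A^TP_1F_1$ vanish on $\ker A$. Hence $F_1=UT$ and
$P_2-P_1=T^T\hat DT$ for some $U$ and some $\hat D\in\mathbb S^r$. This problem
depends on the state only through $Tx$, so
\[
K_{k+1}-K_1=\hat K_kT,
\]
where $\hat K_k$ are the gains of the cost $(0,\hat D,R_1)$ on the
$r$-dimensional system $(TU,TB)$. Because $K_1'=K_1$, the cost $\theta'$ leads to
the same reduced system. The reduced gains agree for $k\le n-1$, and $r\le n-1$.
By induction they all agree.

For optimality, take $A$ invertible and $\eta\in\R^m$ such that
$B\eta,\dots,A^{n-1}B\eta$ is a basis. Let $w\ne0$ be orthogonal to the first
$n-1$ of these vectors. For $\theta=(0,ww^T,I)$ and
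$\theta'=(0,ww^T,(I+\eta\eta^T)^{-1})$ we get
$C_j'-C_j=(w^TA^jB\eta)\,\eta w^T$. By Lemma~\ref{lem:markov}, the gains agree
for $k\le n-1$ and differ for $k=n$.
\end{proof}

We next decide when the cost is unique. Consider the following family of
$m\times m$ matrices, which is closed under transposition:
\[
\mathcal W=\{R,\ B^TSB\}\cup\{B^T(F^T)^iDF^jB:\ 0\le i,j\le N-3\}.
\]
Put
\[
\mathcal Z=\{Z\in\R^{m\times m}:Z^TW=WZ\text{ for all }W\in\mathcal W\},
\qquad \mathcal C=[B,FB,\dots,F^{N-3}B].
\]
The relevant conditions are these.
\begin{enumerate}
\item[(C1)] $A$ is invertible and $B$ has full column rank.
\item[(C2)] $(A,B)$ is controllable and $N\ge\nu+2$.
\item[(C3)] There is no splitting $\R^m=U_1\oplus U_2$ into nonzero subspaces
with $\eta_1^TW\eta_2=0$ for all $\eta_1\in U_1$, $\eta_2\in U_2$ and
$W\in\mathcal W$.
\end{enumerate}
Since $F=A+BK_0$, (C2) says that $\rank\mathcal C=n$. Condition (C3) says that
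$\mathcal Z=\R I$, which is a linear test. Indeed, each $Z\in\mathcal Z$ is
self-adjoint with respect to $R$, and its eigenspaces are mutually orthogonal for
every $W\in\mathcal W$. Conversely, the projector of a splitting lies in
$\mathcal Z$.

We need a standard fact on symmetric solutions of linear equations.

\begin{lemma}\label{lem:sym}
If $\Phi$ has full row rank or full column rank and $\Phi^T\Psi$ is symmetric,
then $X\Phi=\Psi$ has a symmetric solution $X$.
\end{lemma}

\begin{proof}
We have $\ker\Phi\subset\ker\Psi$. For full row rank, this holds because
$\Phi a=0$ gives $\Phi^T\Psi a=\Psi^T\Phi a=0$. Hence
$\Psi\Phi^\dagger\Phi=\Psi$, and
$X=\Psi\Phi^\dagger+(\Psi\Phi^\dagger)^T-(\Phi^\dagger)^T\Phi^T\Psi\Phi^\dagger$
is a solution.
\end{proof}

\begin{theorem}\label{thm:class}
Let $(A,B)$ be arbitrary and let $\theta$ be admissible.
\begin{enumerate}
\item[(a)] Assume (C1) and (C2). A triple $\theta'$ is admissible and equivalent
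to $\theta$ if and only if, for some $Z\in\mathcal Z$ with $RZ\succ0$,
\begin{equation}\label{eq:class}
R'=RZ,\qquad S'B=SBZ,\qquad D'\mathcal C=D\,\mathcal C\,(I\otimes Z),
\end{equation}
where $D'=Q'+A^TS'F-S'$. Every such $Z$ occurs, and it determines $\theta'$ up to
\eqref{eq:gauge} with $c=1$.
\item[(b)] The cost $\theta$ is rigid if and only if (C1), (C2) and (C3) hold.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\theta'$ be equivalent to $\theta$ and put $Z=R^{-1}R'$, so that
$R'=RZ=Z^TR$. By \eqref{eq:basic}, $R^{-1}B^TSF=(R')^{-1}B^TS'F$. As $F$ is
invertible, $B^TS'=Z^TB^TS$, and hence $H'=Z^TH$. Lemma~\ref{lem:markov}(b) now
gives $D'F^jB=DF^jBZ$ for $j\le N-3$. This proves \eqref{eq:class}. The symmetry
of $R'$, $B^TS'B$ and $\mathcal C^TD'\mathcal C$ says exactly that
$Z\in\mathcal Z$.

Conversely, let $Z\in\mathcal Z$ with $RZ\succ0$, and let $S'$ be any symmetric
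solution of $S'B=SBZ$. One exists by Lemma~\ref{lem:sym}. The eigenvalues of $Z$
are positive, so the symmetric matrix $H'=Z^TH=HZ$ is positive definite. Also
$K_0'=-(Z^TH)^{-1}Z^TB^TSA=K_0$. In particular
$A^TS'F=A^TS'A-K_0^TH'K_0$ is symmetric. By Lemma~\ref{lem:sym} and (C2), the
last equation of \eqref{eq:class} has exactly one solution $D'$, and it is
symmetric. It defines a symmetric $Q'$ with $P_1'-S'=D'$. Then $C_j'=C_j$ for
$j\le N-3$, and Lemma~\ref{lem:markov}(a) applies. Two choices of $S'$ differ by
a symmetric $Y$ with $YB=0$. The corresponding $Q'$ then differ by
$Y-A^TYF=Y-A^TYA$.

(b) Assume (C1) and (C2). The multiples $Z=cI$ give exactly the transformations
\eqref{eq:gauge}. If $Z_0\in\mathcal Z$ is not a multiple of $I$, then
$Z=I+\varepsilon Z_0$, with $\varepsilon>0$ small, gives an equivalent cost whose
$R'$ is not a multiple of $R$. So rigidity is equivalent to (C3). It remains to
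show that (C1) and (C2) are necessary.

\emph{(C2) fails.} Take $w\ne0$ with $w^TA^jB=0$ for $j\le N-3$. For $t\le N-1$,
the quantity $w^Tx_t$ does not depend on the inputs. So $(S,Q+ww^T,R)$ is
equivalent to $\theta$. It is not of the form \eqref{eq:gauge}, since that would
force $c=1$ and $Y=0$.

\emph{(C2) holds and $B\eta=0$ for some $\eta\neq0$.} Then $m\ge2$, and
$\eta^TRK_k=0$ by \eqref{eq:basic}. The nonnegative term $(\eta^TRu_t)^2$ thus
vanishes along the optimal closed loop. Hence $(S,Q,R+R\eta\eta^TR)$ is
equivalent to $\theta$, and its input weight is not a multiple of $R$.

\emph{$A$ is singular.} Take $w\ne0$ with $w^TF=0$. Since
$w^Tx_N=w^TB(u_{N-1}-K_0x_{N-1})$, adding $ww^T$ to $S$ changes neither $K_0$ nor
$P_1$. So $(S+ww^T,Q,R)$ is equivalent to $\theta$. The form \eqref{eq:gauge}
would require $Y=ww^T$, $w^TB=0$ and $Y=A^TYA$. But then $w^TA=w^TF=0$, so $Y=0$,
a contradiction.
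\end{proof}

For $S=0$, the same conditions are exact within the class of semidefinite costs.

\begin{corollary}\label{cor:S0}
Let $(A,B)$ be arbitrary, and consider only costs with $S=0$, $Q\succeq0$ and
$R\succ0$.
\begin{enumerate}
\item[(a)] For fixed $R$, the map from $Q$ to the gains is injective if and only
if $A$ is invertible and (C2) holds.
\item[(b)] The gains determine a given pair $(Q,R)$ up to a positive factor if
and only if (C1)--(C3) hold.
\item[(c)] Assume (C1), (C2) and $m\ge2$. If $N=3$, then (C3) never holds. If
$N\ge4$ and $A$ is not a multiple of $I$, it holds for almost every $(Q,R)$.
\end{enumerate}
\end{corollary}

The sufficiency in (a) can also be read off from the proof of Theorem 2.1 in
\cite{zuh}.

\begin{proof}
(a) For invertible $A$, Lemma~\ref{lem:markov} shows that $Q$ and $Q'$ give the
same gains exactly when $(Q-Q')\mathcal C=0$. If (C2) fails, this holds for
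$Q'=Q+ww^T$ with $w^T\mathcal C=0$. If $w^TA=0$ with $w\neq0$, then $Q=0$ and
$Q=ww^T$ both give zero gains.

(b) Sufficiency follows from Theorem~\ref{thm:class}, since $S'=0$ forces $Y=0$.
The counterexamples given above for (C2) and for the rank of $B$ stay in the
present class. Suppose that only (C3) fails, and take $S'=0$ and a non-scalar $Z$
in \eqref{eq:class}. The positive square root $Z^{1/2}$ is a polynomial in $Z$,
so it lies in $\mathcal Z$, and
\[
\mathcal C^TQ'\mathcal C=(I\otimes Z^{1/2})^T\mathcal C^TQ\,\mathcal C\,
(I\otimes Z^{1/2})\succeq0 .
\]
Thus $Q'\succeq0$. Finally, let $w^TA=0$ with $w\neq0$, and put
$Q'=Q+\varepsilon ww^T$ and $R'=R-\varepsilon B^Tww^TB$, with $\varepsilon>0$ so
small that $R'\succ0$. As $w^Tx_{t+1}=w^TBu_t$, this changes $J$ by
$\varepsilon(w^Tx_1)^2-\varepsilon(w^TBu_{N-1})^2$. The last input is zero for
both costs, so the gains are unchanged. The two pairs are not proportional,
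because $\tr Q'>\tr Q\ge0$ and $\tr R'\le\tr R$.

(c) For $N=3$, the matrices $R$ and $B^TQB$ are simultaneously diagonalizable by
congruence, so (C3) fails. Let $N\ge4$. The equations defining $\mathcal Z$ have
coefficients polynomial in $(Q,R)$. It therefore suffices to find one symmetric
pair with $\mathcal Z=\R I$.

Some nonzero vector of $\im B$ is not an eigenvector of $A$. Otherwise $A$ would
be scalar on $\im B$, and hence on $\R^n$ by controllability. Choose the input
basis so that $Be_1$ is such a vector. If $ABe_1\in\im B$, arrange also that
$ABe_1=B(e_1+\dots+e_m)$. In either case there is a symmetric $Q$ with
$B^TQB=\diag(1,\dots,m)$ and $B^TQABe_1=(1,\dots,m)^T$. Take $R=I$. Each
$Z\in\mathcal Z$ is then symmetric and commutes with $B^TQB$, so it is diagonal.
It also commutes with $B^TQAB$, so it is scalar.
\end{proof}

\begin{remark}
Assume (C1), (C2), $S=0$, $N\ge n+2$ and that $(Q,A)$ is observable. Given a
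splitting as in (C3), let $V_i$ be the subspace reachable with inputs in $U_i$.
Then $V_1,V_2$ are $A$-invariant and $Q$-orthogonal, and they span $\R^n$. Their
intersection is invariant and lies in $\ker Q$, so it is zero. In this case,
uniqueness fails exactly when \eqref{eq:lqr} is the sum of two independent
regulators.
\end{remark}

\section{Inverse Optimal Control in the Noiseless Case}\label{sec:noiseless}

For a trajectory $\tau=(x_{1:N},u_{1:N-1})$ and any symmetric triple $\theta$,
define
\begin{equation}\label{eq:rho}
\lambda_N=Sx_N,\qquad \lambda_t=Qx_t+A^T\lambda_{t+1},\qquad
\rho(\theta,\tau)=\bigl(Ru_t+B^T\lambda_{t+1}\bigr)_{t=1}^{N-1}.
\end{equation}
The map $\rho$ is bilinear, and $2\rho$ is the gradient of $J$ with respect to
the inputs. So for admissible $\theta$, a trajectory of the system is optimal if
and only if $\rho(\theta,\tau)=0$.

If $A$ is invertible, $n$ trajectories with independent initial states reveal all
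the gains, and Section~\ref{sec:well} applies. The next theorem says how many
trajectories are really needed.

\begin{theorem}\label{thm:traj}
Assume (C1) and that $(A,B)$ is controllable. Let $S=0$ be known, let
$Q,R\succ0$, and suppose that $M$ optimal trajectories are observed.
\begin{enumerate}
\item[(a)] If $M<n-m$, they do not determine $Q$, for any $N$, even if $R$ is
known.
\item[(b)] Let $R$ be known, $N\ge3n+1$ and $M\ge\max\{m,n-m\}$. Then almost
every choice of initial states determines $Q$.
\item[(c)] Let $R$ be unknown, $N\ge3n+1$ and $M\ge\max\{1,n-m\}$, and suppose
that $A$ is not a multiple of $I$. Then, for almost every $(Q,R)$, almost every
choice of initial states determines $(Q,R)$ up to a positive factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=BR^{-1}B^T$, $\xi_k=x_{N-k}$ and $p_k=\lambda_{N-k}$. An optimal
trajectory satisfies
\begin{equation}\label{eq:ham}
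p_0=0,\qquad \xi_{k+1}=A^{-1}(\xi_k+Gp_k),\qquad p_{k+1}=Q\xi_{k+1}+A^Tp_k .
\end{equation}
Write this as $z_{k+1}=\mathcal Hz_k$ with $z_k=(\xi_k,p_k)$, and continue it to
all $k\ge0$. For $\delta=(0,\delta Q,\delta R)$, put $Z=R^{-1}\delta R$ and
\begin{equation}\label{eq:q}
q_0=0,\qquad q_{k+1}=\delta Q\,\xi_{k+1}+A^Tq_k .
\end{equation}
Since $u_{N-1-k}=-R^{-1}B^Tp_k$, the equation $\rho(\delta,\tau)=0$ reads
\begin{equation}\label{eq:res}
B^Tq_k=Z^TB^Tp_k,\qquad 0\le k\le N-2 .
\end{equation}

(a) Choose $w\ne0$ orthogonal to $\im B$ and to all observed terminal states.
Put $Y=ww^T$, $\delta Q=Y-A^TYA$ and $\delta R=0$. Then $q_k=Y\xi_k$ solves
\eqref{eq:q} and \eqref{eq:res}. If $\delta Q$ were zero, then $YA=A^{-T}Y$ would
give $YA^jB=0$ for all $j$, which is impossible. So for small $\varepsilon$, the
different weight $Q+\varepsilon\,\delta Q\succ0$ explains the same data.

For (b) and (c), let $\delta$ satisfy \eqref{eq:res} for all the observed
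trajectories. We must show that $\delta=0$ in (b), where $\delta R=0$, and that
$\delta$ is a multiple of $\theta$ in (c).

\emph{Step 1: generic data excite all modes.} Let $P\succ0$ be the stabilizing
solution of the algebraic Riccati equation. Let $R_\infty,K_\infty,F_\infty$ be
the corresponding matrices in \eqref{eq:ric}. Then $F_\infty$ is stable and
invertible. In the coordinates $(\xi,e)$ with $e=p-P\xi$, \eqref{eq:ham} becomes
\begin{equation}\label{eq:tri}
\xi_k=F_\infty\xi_{k+1}-BR_\infty^{-1}B^Te_k,\qquad e_{k+1}=F_\infty^Te_k .
\end{equation}
So $\mathcal H$ is block triangular with diagonal blocks $F_\infty^{-1}$ and
$F_\infty^T$, whose spectra are disjoint. Its largest geometric multiplicity
$\gamma$ is therefore that of $F_\infty$. Since $(F_\infty,B)$ is controllable,
$\gamma\le m$.

As $Q$ is invertible, the subspace $\{p=0\}$ and its image under $\mathcal H$
span $\R^{2n}$. Hence no left eigenvector of $\mathcal H$ vanishes on $\{p=0\}$.
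By the Hautus test, if $M\ge\gamma$, then for almost all terminal states the
vectors $z_k^{(i)}$, $k\ge0$, $i\le M$, span $\R^{2n}$. If $M\ge n-m$, almost all
terminal states also span $\R^n$ together with $\im B$. Initial and terminal
states are related by an invertible matrix, so both properties hold for almost
all initial states. We assume them in Step 2.

\emph{Step 2: the equations for $\delta$.} The pair $(z_k,q_k)$ obeys an
autonomous linear recursion of order $3n$. Since $N-2\ge3n-1$, \eqref{eq:res}
holds for all $k\ge0$. The span of all the $(z_k^{(i)},q_k^{(i)})$ is invariant
under the recursion, and \eqref{eq:res} holds on it. If it contains $(0,q)$, then
$B^T(A^T)^jq=0$ for all $j$, so $q=0$. Thus the span is the graph of a linear map
$q=Y\xi+E^Te$ on $\R^{2n}$. Substituting this and \eqref{eq:tri} into
\eqref{eq:res} and \eqref{eq:q} gives
\begin{gather*}
B^TY=Z^TB^TP,\qquad B^TE^T=Z^TB^T,\\
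Y=\delta Q+A^TYF_\infty,\qquad
E^TF_\infty^T=A^TE^T-A^TYBR_\infty^{-1}B^T .
\end{gather*}
By the first equation and \eqref{eq:basic}, $B^TYF_\infty=-\delta R\,K_\infty$.
The third equation therefore becomes
\[
Y=\delta Q+K_\infty^T\,\delta R\,K_\infty+F_\infty^TYF_\infty .
\]
Since $F_\infty$ is stable, $Y$ is symmetric. Hence $YB=PBZ$, and both $B^TPBZ$
and $R_\infty Z$ are symmetric. It follows that
\[
A^TYBR_\infty^{-1}B^T=A^TPBR_\infty^{-1}Z^TB^T=-K_\infty^TB^TE^T,
\]
so the fourth equation says that $E^TF_\infty^T=F_\infty^TE^T$. With
$X=F_\infty^{-1}=A^{-1}(I+GP)$, we have shown that
\begin{equation}\label{eq:EZ}
EX=XE,\qquad EB=BZ,\qquad Z^TR=RZ,\qquad Z^TB^TPB=B^TPBZ .
\end{equation}

Suppose that $Z=0$. Then $E=0$ by controllability, and $YB=0$. Also $q_0=0$ gives
$Yx_N^{(i)}=0$ for all $i$. So $Y=0$ and $\delta Q=0$, which proves (b). If
$Z=cI$, the same argument applied to $\delta-c\theta$ gives $\delta=c\theta$.

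\emph{Step 3: genericity.} For (c), it remains to show that for almost every
$(Q,R)$ the matrix $X$ is cyclic, so that $\gamma=1$, and \eqref{eq:EZ} has only
scalar solutions. Each property fails on a set defined by rational equations in
$(P,R)$. Moreover, $(Q,R)$ is a smooth function of $(P,R)$, and such a function
maps null sets to null sets. So it suffices to find one symmetric $P$ and one
$R\succ0$ with both properties.

We use the construction from Heymann's lemma \cite{hey}. As in the proof of
Corollary~\ref{cor:S0}(c), choose $\eta$ so that $y_1=B\eta$ and $y_2=A^{-1}y_1$
are independent. Extend them to a basis by $y_{j+1}=A^{-1}(y_j+B\eta_j)$, with
$\eta_1=0$. This is possible: if no choice of $\eta_j$ leaves the span of
$y_1,\dots,y_j$, that span is $A^{-1}$-invariant and contains $A^{-1}\im B$, so
it is $\R^n$. Choose $L$ with $Ly_j=\eta_j$ for $j<n$. Then $LB\eta=0$, and
$B\eta$ is a cyclic vector of $A^{-1}(I+BL)$.

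Cyclicity of $B\eta$ therefore holds for almost every $L$ in the linear space
$\{L:LB\eta=0\}$. On a nonempty open subset of that space, $LB$ has $m$ distinct
real eigenvalues. Fix an $L$ with both properties. Choose $R\succ0$ with $RLB$
symmetric. By Lemma~\ref{lem:sym}, there is a symmetric $P$ with $B^TP=RL$. Then
$X=A^{-1}(I+BL)$ is cyclic. In any solution of \eqref{eq:EZ}, $Z$ commutes with
$R^{-1}B^TPB=LB$, so $Z\eta=c\eta$ for some $c$. Hence $EB\eta=cB\eta$. As $E$
commutes with $X$ and $B\eta$ is cyclic, $E=cI$ and $Z=cI$.
\end{proof}

\section{Inverse Optimal Control in the Noisy Case}\label{sec:noisy}

In this section $B$ has full column rank. The true cost $\bar\theta$ is
admissible and lies in a known affine space $\mathcal L$ with direction space
$\mathcal L_0\neq\{0\}$. This space encodes prior knowledge and normalization.
Let $\mathcal T(\theta)$ be the matrix that maps $\bar x$ to the observed part of
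the optimal trajectory. That part may be the states $x_{2:N}$, the inputs
$u_{1:N-1}$, or both. We observe $M$ independent copies of $(\bar x,y)$, where
\[
y=\mathcal T(\bar\theta)\bar x+v .
\]

\begin{assumption}\label{ass}
The vectors $\bar x$ and $v$ are independent, $\E v=0$, and the matrices
$\Sigma=\E\,\bar x\bar x^T$ and $V=\E\,vv^T$ are finite.
\end{assumption}

In the absence of noise, the whole trajectory is a fixed linear function of
$(\bar x,y)$. Through this function we regard $\rho(\theta,\cdot)$ as a function
of $(\bar x,y)$, and we apply it to matrices column by column. Fix $\kappa$ with
$\|\rho(\theta,\Omega)\|\le\kappa\|\theta\|\,\|\Omega\|$, and define
\[
\sigma(\Omega)=\min_{\delta\in\mathcal L_0,\ \|\delta\|=1}\|\rho(\delta,\Omega)\|,
\qquad
\bar\Omega=\begin{bmatrix}I\\ \mathcal T(\bar\theta)\end{bmatrix}\Sigma .
\]
Call $\bar\theta$ \emph{identifiable} if no other admissible
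$\theta\in\mathcal L$ has the same optimal trajectories from all initial states
in $\im\Sigma$. If this fails, two costs give the data the same law, and no
estimator is consistent at both. Since $\rho$ is linear in $\theta$ and the
admissible set is open, identifiability is equivalent to $\sigma(\bar\Omega)>0$.

Residual minimization \cite{kwb} is biased when it is applied to individual noisy
trajectories. We apply it to a moment matrix instead:
\begin{equation}\label{eq:est}
\hat\Omega=\frac1M\sum_{i=1}^M
\begin{bmatrix}\bar x^{(i)}\\ y^{(i)}\end{bmatrix}\bar x^{(i)T},
\qquad
\hat\theta\in\arg\min_{\theta\in\mathcal L}\|\rho(\theta,\hat\Omega)\|^2 .
\end{equation}
This is a linear least-squares problem whose size does not depend on $M$.

Next, give $\mathcal L$ affine coordinates $\beta\in\R^d$ and write
$\mathcal T_j=\partial\mathcal T/\partial\beta_j$. Put
\[
\Sigma_M=\frac1M\sum_i\bar x^{(i)}\bar x^{(i)T},\qquad
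r_i=y^{(i)}-\mathcal T(\hat\beta)\bar x^{(i)},\qquad
\hat V=\frac1M\sum_ir_ir_i^T .
\]
One Gauss--Newton step gives $\tilde\beta=\hat\beta+\hat{\mathcal I}^{-1}\hat s$,
where
\[
\hat{\mathcal I}_{jl}=\tr\bigl(\mathcal T_j(\hat\beta)^T\hat V^{-1}
\mathcal T_l(\hat\beta)\Sigma_M\bigr),\qquad
\hat s_j=\frac1M\sum_i\bar x^{(i)T}\mathcal T_j(\hat\beta)^T\hat V^{-1}r_i .
\]
We set $\tilde\beta=\hat\beta$ if $\hat\theta$ is not admissible or an inverse
does not exist.

\begin{theorem}\label{thm:stat}
Let Assumption~\ref{ass} hold and let $\bar\theta$ be identifiable.
\begin{enumerate}
\item[(a)] We have $\hat\theta\to\bar\theta$ almost surely. For $0<\alpha<1$, put
\[
\varepsilon_M=\Bigl(\frac{\tr V\,\tr\Sigma_M}{\alpha M}\Bigr)^{1/2},\qquad
\sigma_M=\sigma\Bigl(\begin{bmatrix}I\\ \mathcal T(\bar\theta)\end{bmatrix}
\Sigma_M\Bigr).
\]
If $\sigma_M>2\kappa\varepsilon_M$, then, conditionally on the initial states,
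$\|\hat\theta-\bar\theta\|\le2\kappa\|\bar\theta\|\varepsilon_M/\sigma_M$ with
probability at least $1-\alpha$.
\item[(b)] Let $V\succ0$. The matrix with entries
$\mathcal I_{jl}=\tr(\mathcal T_j(\bar\beta)^TV^{-1}\mathcal T_l(\bar\beta)\Sigma)$
is positive definite, and $\sqrt M(\tilde\beta-\bar\beta)$ converges in
distribution to $\mathcal N(0,\mathcal I^{-1})$.
\item[(c)] Let in addition $v$ be Gaussian, and put $\beta_h=\bar\beta+h/\sqrt M$.
Let $\ell\ge0$ be a loss with convex, symmetric sublevel sets. Every sequence of
estimators $b_M$, even one that uses $V$ and the law of $\bar x$, satisfies
\[
\sup_{\Lambda\subset\R^d\text{ finite}}\ \liminf_{M\to\infty}\ \max_{h\in\Lambda}\
\E_{\beta_h}\ell\bigl(\sqrt M(b_M-\beta_h)\bigr)\ \ge\
\int\ell\;d\mathcal N(0,\mathcal I^{-1}).
\]
For bounded continuous $\ell$, the estimator $\tilde\beta$ attains equality.
\end{enumerate}
\end{theorem}

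\begin{proof}
(a) Put $\Xi=M^{-1}\sum_iv^{(i)}\bar x^{(i)T}$. Then
\[
\hat\Omega=\begin{bmatrix}I\\ \mathcal T(\bar\theta)\end{bmatrix}\Sigma_M
+\begin{bmatrix}0\\ \Xi\end{bmatrix}.
\]
The columns of the first term are optimal trajectories for $\bar\theta$. Hence
$\|\rho(\bar\theta,\hat\Omega)\|\le\kappa\|\bar\theta\|\,\|\Xi\|$, and also
$\sigma(\hat\Omega)\ge\sigma_M-\kappa\|\Xi\|$. By \eqref{eq:est},
$\rho(\bar\theta-\hat\theta,\hat\Omega)$ is the orthogonal projection of
$\rho(\bar\theta,\hat\Omega)$ onto $\rho(\mathcal L_0,\hat\Omega)$. Therefore
\begin{equation}\label{eq:pert}
(\sigma_M-\kappa\|\Xi\|)\,\|\hat\theta-\bar\theta\|
\le\kappa\|\bar\theta\|\,\|\Xi\| .
\end{equation}
By the strong law of large numbers, $\Xi\to0$ and
$\sigma_M\to\sigma(\bar\Omega)>0$. This gives consistency. Given the initial
states, $\E\|\Xi\|^2=\tr V\tr\Sigma_M/M$. Markov's inequality and \eqref{eq:pert}
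give the bound, and they also give $\hat\beta-\bar\beta=O_p(M^{-1/2})$.

(b) The map $\mathcal T$ is smooth on the admissible set. If
$h^T\mathcal Ih=0$, then $\sum_jh_j\mathcal T_j(\bar\beta)\Sigma=0$.
Differentiate the identity
\[
\rho\Bigl(\theta(\beta),\begin{bmatrix}I\\ \mathcal T(\beta)\end{bmatrix}
\Sigma\Bigr)=0
\]
at $\bar\beta$ in the direction $h$. This gives $\rho(\delta_h,\bar\Omega)=0$,
where $\delta_h\in\mathcal L_0$ has coordinates $h$. So $h=0$, and
$\mathcal I\succ0$.

By (a) and the strong law, $\hat V\to V$ and $\hat{\mathcal I}\to\mathcal I$
almost surely. Next,
\[
\frac1M\sum_ir_i\bar x^{(i)T}
=\Xi+\bigl(\mathcal T(\bar\beta)-\mathcal T(\hat\beta)\bigr)\Sigma_M
=\Xi+\sum_l(\bar\beta-\hat\beta)_l\,\mathcal T_l(\hat\beta)\Sigma_M+O_p(M^{-1}).
\]
Insert this into $\hat s$ and use $\Xi=O_p(M^{-1/2})$. The result is
\begin{equation}\label{eq:lin}
\sqrt M(\tilde\beta-\bar\beta)=\mathcal I^{-1}\frac1{\sqrt M}\sum_is^{(i)}+o_p(1),
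\qquad s_j^{(i)}=\bar x^{(i)T}\mathcal T_j(\bar\beta)^TV^{-1}v^{(i)} .
\end{equation}
The $s^{(i)}$ are i.i.d.\ with mean zero and covariance $\mathcal I$, so the
central limit theorem applies.

(c) For Gaussian noise, $s^{(i)}$ is the score and $\mathcal I$ is the Fisher
information. The square root of the density is continuously differentiable in
$\beta$, and the information is continuous in $\beta$. So the model is
differentiable in quadratic mean \cite[Lemma 7.6]{vdv}. For any such model with
nonsingular information, the displayed inequality is the local asymptotic minimax
theorem \cite[Theorem 8.11]{vdv}. By \cite[Lemma 8.14]{vdv}, the expansion
\eqref{eq:lin} implies that $\sqrt M(\tilde\beta-\beta_h)$ has the limit law
$\mathcal N(0,\mathcal I^{-1})$ under every $\beta_h$. This gives equality.
\end{proof}

The hypothesis of Theorem~\ref{thm:stat} can now be made explicit. Let $\Pi$ be
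the orthogonal projector onto $\ker B^T$. Each orbit of \eqref{eq:gauge} contains
exactly one cost with $\tr R=m$ and $\Pi S\Pi=0$.

\begin{corollary}\label{cor:stat}
Let $\Sigma\succ0$.
\begin{enumerate}
\item[(a)] For $\mathcal L=\{S=0,\ R=I\}$ and invertible $A$, the cost
$\bar\theta$ is identifiable if and only if (C2) holds.
\item[(b)] For $\mathcal L=\{S=0,\ \tr R=m\}$ and $\bar Q\succeq0$, it is
identifiable if and only if (C1)--(C3) hold.
\item[(c)] For $\mathcal L=\{\Pi S\Pi=0,\ \tr R=m\}$, it is identifiable if and
only if (C1)--(C3) hold.
\end{enumerate}
\end{corollary}

\begin{proof}
Equivalent costs have the same trajectories. If $A$ is invertible, so is every
$F_k$, and the trajectories from all initial states determine the gains. Now
apply Lemma~\ref{lem:markov}, Theorem~\ref{thm:class} and
Corollary~\ref{cor:S0}.
\end{proof}

Assumption 2 of \cite{zuh} implies $\Sigma\succ0$, so case (a) covers the setting
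of their consistency theorem. Under the hypotheses of Theorem~\ref{thm:traj}(c),
$\Sigma$ may even have rank $\max\{1,n-m\}$, provided that its range is generic.
If $\bar Q\succeq0$ is known, projecting $\hat\theta$ onto that constraint within
$\mathcal L$ does not increase its error.

\begin{remark}
Consistency also holds with process noise and a noisy initial state. Let
$x_{t+1}=Ax_t+Bu_t+w_t$ under the optimal feedback, and let $y_t=x_t+v_t$ for
$1\le t\le N$. Suppose that $\bar x$ and all the $v_t,w_t$ are independent with
finite second moments, and that the noises are centred. If (C1) holds and
$\Sigma\succ0$, the columns of $(\E\,y_ty_1^T)_{t=2}^N$ are optimal state
trajectories on the horizon $N-1$ with independent initial states. Use the sample
version of this matrix as $\hat\Omega$. It converges almost surely, so
\eqref{eq:est} is strongly consistent under the conditions of
Corollary~\ref{cor:stat} with $N-1$ in place of $N$.
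\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $A=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$, $B=R=I$, $S=0$
and $Q=\diag(1,2)$. Here $\nu=1$, so $N=3$ determines $Q$ when $R$ is known. When
$R$ is unknown and $N=3$, the cost $(0,QZ,Z)$ is equivalent for every diagonal
$Z\succ0$. For $N=4$, the matrix $Z$ must also commute with $QA$, so it is scalar
and the cost is rigid.
\end{example}

\begin{example}
A sampled point mass in $\R^m$ has $n=2m$ and $\nu=2$. Let $S=0$. The horizon
$N=4$ determines $Q$ when $R$ is known, and it determines almost every $(Q,R)$ up
to scale. The condition in \cite{zuh} asks for $N\ge2m+2$ and known $R$. For
$Q\succ0$, known $R$ and $N\ge6m+1$, exactly $m$ generic trajectories are needed.
\end{example}

\begin{example}
Example 1 of \cite{zuh} has $n=3$ and $m=M=1$, and a one-dimensional kernel is
found there numerically. The proof of Theorem~\ref{thm:traj}(a) identifies it. It
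is spanned by $ww^T-A^Tww^TA$, where $w$ is orthogonal to $B$ and $x_N$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The last $n+1$ gains of a finite-horizon LQR contain all the information that the
gains carry about its weights. The weights are unique up to trivial changes
exactly under (C1)--(C3). Under these conditions they can be estimated
efficiently by linear algebra.

Three points are not settled here. For singular $A$ we prove that rigidity fails,
but we do not describe the whole equivalence class in closed form. If $S$ is
unknown and $S,Q\succeq0$ is imposed, (C1) and (C2) remain necessary. Our proof
that (C3) is necessary then applies only to $S,Q\succ0$, by taking $Z$ close to
$I$. Finally, Theorem~\ref{thm:traj} assumes $S=0$, and we do not claim that its
horizon $3n+1$ is optimal.

\end{document}
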